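\documentclass{amsart}
\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\ra}{\rightarrow}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\Cn}{C_{(n)}}
\newcommand{\Yns}{Y_{(n)}^{(2)}}
\newcommand{\Ynt}{Y_{(n)}^{(3)}}
\newcommand{\Ynl}{Y_{(n)}^{(l)}}
\newcommand{\Znl}{Z_{(n)}^{(l)}}

\title[Edwards curves and Schreieder's varieties]{Edwards curves and pluricanonical forms on Schreieder's varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Garbagnati's theorem on the fibrations and the Kodaira dimension of Schreieder's varieties $\Ynl$, the quotients of the $l$-th power of the curve $v^2=u^n+1$ by a group isomorphic to $(\Z/n\Z)^{l-1}$. Each pair of factors defines a fibration in Edwards curves. For $l=2$ modularity follows because the Edwards curve is the universal elliptic curve with a point of order 4. For every $l$, a comparison of the fibrations given by different pairs determines all the pluricanonical forms. In particular, the known upper bound 1 for the Kodaira dimension is attained whenever $n>4$.
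\end{abstract}
\maketitle

\section{Introduction}

This paper is about the complex varieties $\Ynl=\Cn^{\times l}/G$, for integers $n,l\geq 2$. Here $\Cn$ is the smooth projective curve with affine equation $v^2=u^n+1$. It has the automorphism $\alpha(u,v)=(\zeta u,v)$, where $\zeta=e^{2\pi i/n}$, and
$$G=\left\{\alpha^{a_1}\times\cdots\times\alpha^{a_l}\ :\ a_1+\cdots+a_l\equiv 0 \bmod n\right\}.$$

The cases $n=3,4$ go back to Cynk and Hulek \cite{CH}, who found Calabi--Yau resolutions. Schreieder \cite{S} built smooth models for $n=3^c$ in his work on Hodge numbers. For $c>1$, Flapan \cite{F} followed the pluricanonical forms through the blow ups and quotients of that construction and showed that the Kodaira dimension is 1. She also obtained modular elliptic surfaces for $l=2$, and families of K3 surfaces of Picard number 19 for $l=3$. Garbagnati \cite{G} then treated all $n$ and $l$ by means of explicit equations. Our purpose is to give a simpler proof of her main theorem.

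We keep the conventions of \cite{G}. A {\it fibration} is a surjective morphism with connected fibers, and it is {\it elliptic} if it has a rational section and its generic fiber is a smooth curve of genus 1. Fibrations on $\Ynl$ are taken on birational models, and $k(\Ynl)$ is the Kodaira dimension of a smooth projective model. The {\it generic Picard number} of a fibration is the Picard number of a very general fiber.

\medskip
{\bf Main Theorem }{\it For all $n,l\geq 2$, a birational model $\Znl$ of $\Ynl$ has an elliptic fibration over $(\PP^1)^{\times(l-1)}$. Moreover:
\begin{itemize}
\item $\Yns$ is birational to a modular elliptic surface, which is its minimal model when $n>2$. This surface is rational for $n=2$, K3 for $n=3,4$, and properly elliptic for $n>4$.
\item For $l\geq 3$, $\Ynl$ has a fibration in K3 surfaces whose generic Picard number is $19$.
\item For every $l\geq 2$, $k(\Ynl)$ equals $-\infty$ for $n=2$, $0$ for $n=3,4$, and $1$ for $n>4$.
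\end{itemize}}
\medskip

This is the Main Theorem of \cite{G}, except that for $n>4$ and $l\geq 3$ the statement there is $k(\Ynl)\leq 1$.

The proof rests on the equation $t^n=\prod_{i=1}^l(v_i^2-1)$ of $\Ynl$. If all the variables except $v_1$ and $v_2$ are held fixed, it becomes
\begin{equation}\label{eq: Edwards}(v_1^2-1)(v_2^2-1)=\lambda,\end{equation}
which in the coordinates $a=1/v_1$, $b=1/v_2$ is the Edwards curve $a^2+b^2=1+(1-\lambda)a^2b^2$ of \cite{E,BL}. In Section \ref{sec: preliminaries} we put this curve in Weierstrass form. This yields the elliptic fibration with no induction on $l$.

In Section \ref{sec: surfaces} we treat $l=2$. Once the singular fibers are removed, the surface is the pull-back of the universal curve for $\Gamma_1(4)$ by an unramified cover, so it is modular by definition. This replaces the proof of extremality and the appeal to Nori's criterion \cite{N} in \cite{G}. In Section \ref{sec: K3} we let $v_3$ vary too, and find the K3 surfaces.

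In Section \ref{sec: l-fold} we compute the Kodaira dimension. A ratio of pluricanonical forms is constant on the curves \eqref{eq: Edwards}. By symmetry the same holds for any other pair of indices, and so the ratio depends only on $t$. This takes the place of three tools used in \cite{G}: a fibration in varieties of dimension $l-1$, a theorem on the Kodaira dimension of degenerations, and the crepant resolutions of \cite{CH}.

Several ingredients are borrowed. The equation of $\Ynl$, the Weierstrass model up to rescaling, the singular fibers, and the lower bound 19 that they give are all in \cite{G}. The link between Edwards curves and points of order 4 is in \cite{BBJLP}, and Lemma \ref{lemma: universal} is a version of Tate's normal form. Cyclic covers of modular curves branched at two cusps are a familiar source of subgroups of $\mathrm{SL}_2(\Z)$, see e.g.\ \cite{FHLRV}. It is classical that pluricanonical maps contract the fibers of an elliptic fibration. For $n=3^c$ with $c>1$, the description of the forms in Theorem \ref{theorem: forms} is due to Flapan.

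\section{Preliminaries: the varieties $\Ynl$ and the curve $E_\lambda$}\label{sec: preliminaries}

Here we write the function field of $\Ynl$ as that of an elliptic curve $E_\lambda$, and we list the degenerations of this curve.

\subsection{The varieties $\Ynl$}
The genus of $\Cn$ is $g=\lfloor (n-1)/2\rfloor$. As on any curve $v^2=f(u)$ with $f$ squarefree,
\begin{equation}\label{eq: divisor}\operatorname{div}(du/v)=(g-1)\,u^*(\infty).\end{equation}

Let $(u_i,v_i)$ be the coordinates on the $i$-th factor of $\Cn^{\times l}$ and put $t=u_1\cdots u_l$. The field $\CC(\Cn^{\times l})$ is Galois over $\CC(v_1,\ldots,v_l)$ with group $\langle\alpha\rangle^{l}$, and the stabilizer of $t$ in this group is $G$. Hence
\begin{equation}\label{eq: field}\CC(\Ynl)=\CC(t,v_1,\ldots,v_l),\qquad t^n=\prod_{i=1}^l(v_i^2-1).\end{equation}
This field has transcendence degree $l$ and is algebraic over $\CC(t,v_2,\ldots,v_l)$, so $t,v_2,\ldots,v_l$ are algebraically independent.

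\subsection{The curve $E_\lambda$}
Consider the plane cubic
$$E_\lambda:\quad y^2=x(x-\lambda)^2+4x^2.$$
Its invariants are
\begin{equation}\label{eq: invariants}c_4=16(\lambda^2-16\lambda+16),\qquad \Delta=256\,\lambda^4(1-\lambda),\end{equation}
so it is an elliptic curve exactly when $\lambda\neq 0,1$.

\begin{proposition}\label{prop: elliptic fibration}
Let $L=\CC(t,v_3,\ldots,v_l)$ and $\lambda=t^n/\prod_{i=3}^l(v_i^2-1)\in L$. Then $\CC(\Ynl)$ is the function field of $E_\lambda$ over $L$. Consequently, a birational model $\Znl$ of $\Ynl$ has an elliptic fibration over $(\PP^1)^{\times(l-1)}$ with generic fiber $E_\lambda$.
\end{proposition}
\begin{proof}
With this $\lambda$, the relation in \eqref{eq: field} is \eqref{eq: Edwards}. Put
$$x=\lambda\,\frac{v_1+1}{v_1-1},\quad y=2xv_2,\qquad\mbox{so that}\qquad v_1=\frac{x+\lambda}{x-\lambda},\quad v_2=\frac{y}{2x}.$$
Since $v_1^2-1=4\lambda x/(x-\lambda)^2$, the relation reads $v_2^2=(x-\lambda)^2/(4x)+1$. Multiplying by $4x^2$ gives the equation of $E_\lambda$.

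Now $L$ is the function field of $(\PP^1)^{\times(l-1)}$, and we let $\Znl$ be the closure of $E_\lambda\subset\PP^2_L$ in $(\PP^1)^{\times(l-1)}\times\PP^2$. Its projection to $(\PP^1)^{\times(l-1)}$ is surjective, has connected fibers by Stein factorization, and has a rational section given by the origin of $E_\lambda$.
\end{proof}

\subsection{The elliptic surfaces $S(\lambda)$}\label{subsec: S(lambda)}
For a nonconstant rational function $\lambda$ on $\PP^1$, let $S(\lambda)\ra\PP^1$ be the smooth relatively minimal elliptic surface with generic fiber $E_\lambda$.

\begin{lemma}\label{lemma: fibers}
The singular fibers of $S(\lambda)$ lie over the points where $\lambda$ takes one of the values $0,1,\infty$. If the value is taken with multiplicity $e$, the type of the fiber is as follows:
$$\begin{array}{|c|c|c|c|c|}\hline
\mbox{value of }\lambda&0&1&\infty,\ e\mbox{ even}&\infty,\ e\mbox{ odd}\\ \hline
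\mbox{fiber}&I_{4e}&I_e&I_e&I_e^*\\ \hline\end{array}$$
\end{lemma}
\begin{proof}
Let $m>0$. By Tate's algorithm \cite[Section 4]{SS}, a Weierstrass equation with regular coefficients gives a fiber $I_m$ if $(\ord c_4,\ord\Delta)=(0,m)$, and a fiber $I_m^*$ if $(\ord c_4,\ord \Delta)=(2,m+6)$. Where $\lambda$ is finite, the claim is read off from \eqref{eq: invariants}. At a pole with local coordinate $z$, put $r=\lceil e/2\rceil$ and use the coordinates $z^{2r}x$, $z^{3r}y$. The coefficients become regular, and the two orders become $(4r-2e,12r-5e)$. This is $(0,e)$ for $e$ even and $(2,e+6)$ for $e$ odd.
\end{proof}

We will use the following textbook facts on a relatively minimal elliptic surface $S\ra\PP^1$ with a section and at least one singular fiber (see \cite{M,SS}). Write $\chi=\chi(\mathcal{O}_S)$.
\begin{itemize}
\item[(a)] The Euler numbers of the singular fibers add up to $12\chi$. The Euler number of $I_m$ is $m$, and that of $I_m^*$ is $m+6$.
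\item[(b)] $K_S$ is linearly equivalent to $\chi-2$ times a fiber. The surface is rational if $\chi=1$, K3 if $\chi=2$, and minimal of Kodaira dimension 1 if $\chi\geq 3$.
\item[(c)] $\rho(S)\geq 2+\sum_F(r_F-1)$, where $r_F$ is the number of components of the singular fiber $F$. This number is $m$ for $I_m$ and $m+5$ for $I_m^*$.
\end{itemize}

\section{The surfaces $\Yns$}\label{sec: surfaces}

By Proposition \ref{prop: elliptic fibration}, $\Yns$ is birational to $S(t^n)$. The first item of the Main Theorem therefore amounts to the following statement.

\begin{theorem}\label{theorem: surfaces}
The elliptic surface $S(t^n)$ is modular. It is rational for $n=2$, K3 for $n=3,4$, and minimal of Kodaira dimension $1$ for $n>4$.
\end{theorem}

We recall Shioda's definition \cite{Sh} in the case we need. A torsion free subgroup $\Gamma\subset \mathrm{SL}_2(\Z)$ of finite index acts freely on the upper half plane $\HH$, and the curves $\CC/(\Z+\tau\Z)$ descend to a family $\mathcal{E}_\Gamma\ra\Gamma\backslash\HH$. The {\it modular elliptic surface} of $\Gamma$ is the relatively minimal elliptic surface with section which extends $\mathcal{E}_\Gamma$ over the cusps. The group $\Gamma_1(4)$ is torsion free, and $\Gamma_1(4)\backslash\HH$ is the fine moduli space of elliptic curves with a point of order 4, with universal curve $\mathcal{E}_{\Gamma_1(4)}$ (see \cite{KM}).

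\begin{lemma}\label{lemma: universal}
The family of the curves $E_\lambda$, $\lambda\in\CC\setminus\{0,1\}$, is isomorphic to $\mathcal{E}_{\Gamma_1(4)}\ra\Gamma_1(4)\backslash\HH$.
\end{lemma}
\begin{proof}
The line $y=2x$ is tangent to $E_\lambda$ at $P_\lambda=(\lambda,2\lambda)$ and passes through the point $(0,0)$, which has order 2. So $P_\lambda$ has order 4, and our family is the pull-back of the universal one by a morphism $\CC\setminus\{0,1\}\ra\Gamma_1(4)\backslash\HH$ of smooth curves. It is enough to show that this morphism is bijective.

Let $P$ be a point of order 4 on an elliptic curve $E$. Write $E$ as $y^2=f(x)$, with $f$ a monic cubic and $2P=(0,0)$. The tangent at $P$ passes through $(0,0)$, so it is $y=cx$, and $c\neq 0$ because $y(P)\neq 0$. Thus $f(x)-c^2x^2=x(x-\lambda)^2$ with $\lambda=x(P)$. Our coordinates are unique up to $(x,y)\mapsto(r^2x,r^3y)$ with $r\in\CC^*$, which replaces $c$ by $rc$. Exactly one choice gives $c=2$, so $(E,P)\simeq(E_\lambda,P_\lambda)$ for exactly one $\lambda$.
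\end{proof}

\begin{proof}[Proof of Theorem \ref{theorem: surfaces}]
The map $t\mapsto t^n$ makes $T=\{t\in\CC: t^n\neq 0,1\}$ a connected unramified cover of degree $n$ of $\CC\setminus\{0,1\}\simeq\Gamma_1(4)\backslash\HH$. Hence $T\simeq\Gamma\backslash\HH$ for a subgroup $\Gamma\subset\Gamma_1(4)$ of index $n$. By Lemma \ref{lemma: universal}, the restriction of $S(t^n)$ to $T$ is the pull-back of $\mathcal{E}_{\Gamma_1(4)}$, which is $\mathcal{E}_\Gamma$. So $S(t^n)$ is the modular elliptic surface of $\Gamma$.

By Lemma \ref{lemma: fibers}, the singular fibers are $I_{4n}+nI_1+I_n$ for $n$ even and $I_{4n}+nI_1+I_n^*$ for $n$ odd. Thus $\chi=\lceil n/2\rceil$ by (a), and (b) gives the remaining claims.
\end{proof}

\section{The threefold $\Ynt$ and the K3 fibrations}\label{sec: K3}

The level sets of $t$ on $\Ynt$ are birational to the surfaces $\prod_{i=1}^3(v_i^2-1)=s$. The same surfaces appear in every higher dimension, so we treat all $l\geq 3$ together.

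\begin{theorem}\label{theorem: K3}
For $l\geq 3$, a birational model of $\Ynl$ has a fibration over $(\PP^1)^{\times(l-2)}$ whose general fiber is a K3 surface and whose generic Picard number is $19$.
\end{theorem}

We begin with the fibers. For $s\in\CC\setminus\{0,-1\}$, put $S_s=S\left(s/(v^2-1)\right)\ra\PP^1_v$.

\begin{proposition}\label{prop: K3}
Every $S_s$ is a K3 surface, and $\rho(S_s)=19$ for all but countably many $s$.
\end{proposition}
\begin{proof}
By Lemma \ref{lemma: fibers}, the singular fibers are an $I_8$ over $v=\infty$, two $I_1^*$ over $v=\pm1$, and two $I_1$ over the roots of $v^2=1+s$. Their Euler numbers add up to 24, so $S_s$ is a K3 surface by (a) and (b). By (c),
$$19=2+7+5+5\leq\rho(S_s)\leq h^{1,1}(S_s)=20.$$

There are only countably many K3 surfaces with $\rho=20$, since they are classified by positive definite even binary forms up to $\mathrm{SL}_2(\Z)$ \cite[Theorem 4]{SI}. Each has at most countably many elliptic fibrations, because a fibration is determined, up to an automorphism of the base, by the class of its fiber in $\operatorname{Pic}\simeq\Z^{20}$. It therefore suffices to see that the elliptic surface $S_s\ra\PP^1$ determines $s$. Indeed, the positions of the fibers $I_8$ and $I_1^*$ determine the coordinate $v$ up to sign, and $1+s$ is the value of $v^2$ at the fibers $I_1$.
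\end{proof}

\begin{proof}[Proof of Theorem \ref{theorem: K3}]
Project $\Znl$ to $B=(\PP^1)^{\times(l-2)}$ by $(t,v_4,\ldots,v_l)$. In Proposition \ref{prop: elliptic fibration} we have $\lambda=s/(v_3^2-1)$, where $s=t^n/\prod_{i=4}^l(v_i^2-1)$ is a nonconstant rational function on $B$. So the fiber over a general $b\in B$ is birational to the K3 surface $S_{s(b)}$, which has Picard number 19 for very general $b$ by Proposition \ref{prop: K3}.

A standard step makes the general fiber isomorphic to $S_{s(b)}$. Resolve the generic fiber over $\CC(B)$. Over the algebraic closure it has Kodaira dimension 0, so its $(-1)$-curves are disjoint and finite in number, and their union can be contracted over $\CC(B)$. Repeating this, we reach a smooth surface in some $\PP^N_{\CC(B)}$ with $K^2=0$. Its closure in $B\times\PP^N$ is the required model: a general fiber is smooth, is birational to $S_{s(b)}$ and has $K^2=0$, so it is $S_{s(b)}$.
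\end{proof}

\section{The $l$-fold $\Ynl$ and its Kodaira dimension}\label{sec: l-fold}

Let $l\geq 2$ and let $X$ be a smooth projective model of $\Ynl$. The spaces $H^0(X,mK_X)$ do not depend on the model, so we may assume that $X\ra\Znl$ is a morphism. The form
$$\Omega=\frac{du_1}{v_1}\wedge\cdots\wedge\frac{du_l}{v_l}$$
is $G$-invariant, and hence is a rational $l$-form on $X$.

\begin{theorem}\label{theorem: forms}
For every $m\geq 1$, the forms $t^a\Omega^{\otimes m}$ with $0\leq a\leq m(g-1)$ are a basis of $H^0(X,mK_X)$. In particular, $k(\Ynl)$ is $-\infty$ for $n=2$, $0$ for $n=3,4$, and $1$ for $n>4$.
\end{theorem}

The main point is the following lemma.

\begin{lemma}\label{lemma: ratio}
The ratio $f$ of two nonzero elements of $H^0(X,mK_X)$ lies in $\CC(t)$.
\end{lemma}
\begin{proof}
The generic fiber of $X\ra(\PP^1)^{\times(l-1)}$ is the elliptic curve $E_\lambda$ over $L$. By adjunction, $mK_X$ restricts to the trivial bundle on it. The sections of that bundle form a 1-dimensional vector space over $L$, so $f\in L=\CC(t,v_3,\ldots,v_l)$. In other words, $f$ is a rational function of the independent variables $t,v_2,\ldots,v_l$ which does not involve $v_2$.

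For $3\leq j\leq l$, exchanging $v_2$ and $v_j$ is an automorphism of the field \eqref{eq: field}, so it preserves $H^0(X,mK_X)$. Applying the previous paragraph to the transform of $f$, we find that $f$ does not involve $v_j$ either.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theorem: forms}]
Pull-back by the generically finite map $\Cn^{\times l}\dashrightarrow X$ embeds $H^0(X,mK_X)$ in the space of holomorphic $m$-canonical forms on $\Cn^{\times l}$. For $g=0$ that space is zero, as required. Assume $g\geq 1$.

For $0\leq a\leq g-1$, the form $t^a\Omega=\bigwedge_i (u_i^a\,du_i/v_i)$ is holomorphic on $\Cn^{\times l}$ by \eqref{eq: divisor}. It is therefore square integrable on $\Cn^{\times l}$, and so on $X$. A rational form of top degree with a pole along a divisor is not square integrable, so $t^a\Omega\in H^0(X,K_X)$. Taking products of $m$ such forms, we see that all the forms in the statement belong to $H^0(X,mK_X)$. They are linearly independent because $t$ is not constant.

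Conversely, since $\Omega^{\otimes m}\in H^0(X,mK_X)$, Lemma \ref{lemma: ratio} shows that every element of this space is $p(t)\Omega^{\otimes m}$ with $p\in\CC(t)$. Pull it back to $\Cn^{\times l}$ and fix general points in the last $l-1$ factors. We find that $p(cu)(du/v)^{\otimes m}$ is holomorphic on $\Cn$ for some $c\in\CC^*$. By \eqref{eq: divisor}, $p$ is a polynomial of degree at most $m(g-1)$.

The last assertion follows, since $g=0$ for $n=2$, $g=1$ for $n=3,4$, and $g\geq 2$ for $n>4$.
\end{proof}

Proposition \ref{prop: elliptic fibration} and Theorems \ref{theorem: surfaces}, \ref{theorem: K3} and \ref{theorem: forms} together prove the Main Theorem.

\end{document}
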